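\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ps}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Integral point sets in general position have diameter at least $\exp\big(n^{1/2-o(1)}\big)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small Keywords: integral distances, general position, minimum diameter, determinant method, Erd\H{o}s problem\hfill MSC: 52C10, 11D45, 11G35}

\noindent
\rule{\textwidth}{0.3mm}

\begin{abstract}
\noindent
We show that $n$ points in the plane with integral distances, no three collinear and no four concyclic, have diameter at least $\exp(c\sqrt n/\log n)$. More generally, an integral point set of diameter $N$ either has $O\big((\log N\log\log N)^2\big)$ points, or all but $O(\log\log N)$ of its points lie on one line or circle. This sharpens both alternatives in the structure theorem of Greenfeld, Iliopoulou and Peluse.
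\end{abstract}

\noindent
\rule{\textwidth}{0.3mm}

\section{Introduction}

Erd\H{o}s repeatedly asked how many points can be placed in the plane so that all their distances are integers, no three are collinear and no four are concyclic, see \cite[Section 5.11]{BMP} and \cite[D20]{Guy}. A point set with the first property is called \emph{integral}, and one with the other two is in \emph{general position}. Let $\dot d(2,n)$ be the least diameter of an integral set of $n$ points in general position, with $\dot d(2,n)=\infty$ if no such set exists. The known values are
$$
  \big(\dot d(2,n)\big)_{n=3,\dots,7}=1,\ 8,\ 73,\ 174,\ 22270.
$$
The last one is due to Kreisel and Kurz \cite{KK}, who went on to ask for eight points. Extensive searches have since produced more than a thousand heptagons but no octagon \cite{KNRS}. Lang's conjecture implies that $\dot d(2,n)=\infty$ for all large $n$ \cite{ABT}.

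Far less is known unconditionally. For twenty years the best lower bound for $\dot d(2,n)$ was linear in $n$ \cite{So03}. Then Greenfeld, Iliopoulou and Peluse \cite{GIP} proved that an integral point set of diameter $N$ either has $(\log N)^{O(1)}$ points, or has all but $O\big((\log\log N)^2\big)$ of its points on a line or circle. This gives $\dot d(2,n)\ge\exp(n^\gamma)$ for large $n$, with an unspecified $\gamma>0$. Their argument first covers the point set by a curve, and the available bound for the degree of that curve is already of order at least $(\log N)^7$.

We replace the two quantities in their theorem by $O\big((\log N\log\log N)^2\big)$ and $O(\log\log N)$, respectively (Theorem~\ref{thm_structure}). It follows that
$$
  \dot d(2,n)\ge\exp\left(\frac{c\sqrt n}{\log n}\right)
$$
for an absolute constant $c>0$ and all $n\ge4$ (Theorem~\ref{thm_diameter}). We do not decide whether $\dot d(2,8)$ is finite, or whether $\dot d(2,n)$ is infinite for some $n$.

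From \cite{GIP} we take the idea of recording the distances from a variable point to about $\log\log N$ fixed points, and of choosing the fixed points so that plane curves lift to irreducible curves. The resulting surfaces also occur in conditional work on the Erd\H{o}s--Ulam problem \cite{Sh,ABT}. In \cite{GIP} the lifted points are counted with general estimates for rational points on varieties \cite{CCDN}, and these lose powers of the degree. We avoid this loss in two steps. First, distances are \emph{positive} square roots. So over a disc away from the fixed points, all lifted points lie on a single analytic sheet of the surface. One real determinant, in the manner of Bombieri and Pila \cite{BP,Pi}, then shows that the products of distances span a space of small dimension. Second, we do not count on each covering curve separately. Each curve is lifted as often as its number of points allows, and all curves together are charged to that one dimension. Beyond this we use only standard facts from algebraic geometry and commutative algebra.

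Since we want to apply inversions, we allow rational distances from the start.

\begin{definition}
  The \textbf{height} of a positive rational number is the maximum of its numerator and denominator in lowest terms. A finite plane point set has \textbf{height at most $N$} if all distances between its points are rational numbers of height at most $N$.
\end{definition}

\noindent
An integral point set of diameter $N$ has height at most $N$. We always assume $N\ge16$, so that $\log\log N\ge1$. Logarithms are natural, all implied constants are absolute, and the plane is identified with $\CC$.

\section{Distance functions on a disc}

The function $d_b(x)=|x-b|$ is analytic away from $b$. So we first move the fixed points away from the points to be counted.

\begin{definition}
  A set $A$ is \textbf{separated} from a set $B$ if there are a point $o$ and a radius $\rho>0$ with $|a-o|\le\rho$ for all $a\in A$ and $|b-o|\ge3\rho$ for all $b\in B$.
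\end{definition}

\begin{lemma}\label{lem_separate}
  Let $A_0$ and $B_0$ be disjoint subsets of a set of height at most $N$, with $|B_0|\ge4$. There are subsets $A\subseteq A_0$ and $B\subseteq B_0$ with
  $$
    |A|\ge|A_0|/4000,\qquad |B|\ge|B_0|/2-1,
  $$
  and a map $\varphi$, either the identity or an inversion centered at a point of $B_0\setminus B$, such that $\varphi(A)$ is separated from $\varphi(B)$ and $\varphi(A\cup B)$ has height at most $N^3$.
\end{lemma}

\begin{proof}
Among the closed discs containing at least half of $B_0$ choose one of minimal radius. Let $o$ be its center and $\rho>0$ its radius.

Suppose that at least half of the points of $A_0$ have distance at least $7\rho$ from $o$, and let $A$ consist of these. Choose a point $b_0\in B_0$ in the disc, let $B$ consist of the other points of $B_0$ in the disc, and let $\varphi$ be the inversion in the unit circle around $b_0$. The points of $\varphi(A)$ have distance at most $1/(6\rho)$ from $b_0$, and those of $\varphi(B)$ have distance at least $1/(2\rho)$. The bound on the height follows from
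$$
  |\varphi(x)-\varphi(y)|=\frac{|x-y|}{|x-b_0|\,|y-b_0|}.
$$

Otherwise at least half of $A_0$ lies in a square of side $14\rho$. This square is covered by $42^2$ discs of radius $\rho/4$, and one of them contains a set $A$ of at least $|A_0|/4000$ points of $A_0$. By minimality, the concentric disc of radius $3\rho/4$ contains less than half of $B_0$. Let $B$ consist of the points of $B_0$ outside it, and let $\varphi$ be the identity.
\end{proof}

\noindent
For a finite set $B$ and an integer $t\ge1$ let $V(B,t)$ be the complex vector space spanned by the functions
$$
  f\cdot\prod_{b\in I}d_b,
$$
where $I\subseteq B$ and $f$ is a polynomial of degree at most $t$ in the two coordinates. There are exponentially many subsets $I$, but on a separated set with rational distances very few of these functions are linearly independent. Put $K=21000$.

\begin{lemma}\label{lem_dimension}
  Let $\Ps$ be a non-collinear set of height at most $N$ and put $h=\log N$. Let $A\subseteq\Ps$ be separated from $B\subseteq\Ps$, and let $t\ge|B|\ge1$. Then the restriction of $V(B,t)$ to $A$ has dimension at most $Kt^2h^2$. If $A$ lies on a line or circle, the dimension is at most $Kth$.
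\end{lemma}

\begin{proof}
We may assume $A\ne\emptyset$. Choose non-collinear points $p_0,p_1,p_2\in\Ps$ and put $u=d_{p_1}^2-d_{p_0}^2$ and $v=d_{p_2}^2-d_{p_0}^2$. Then $1,u,v$ is a basis of the affine functions, so $V(B,t)$ is spanned by the monomials
$$
  g=u^iv^j\prod_{b\in I}d_b\qquad(i+j\le t,\ I\subseteq B).
$$
For $a\in A$ let $n_a$ be the product of the $2t$-th powers of the denominators of $|a-p_0|,|a-p_1|,|a-p_2|$ and of the denominators of all $|a-b|$ with $b\in B$. Then $n_a\le N^{7t}$, and $n_ag(a)$ is an integer for every monomial $g$.

Let $o$ and $\rho$ be as in the definition of separation. For $b\in B$ we have $3\rho\le|b-o|\le N+\rho$. Hence $\rho\le N/2$, and $|p-o|\le3N/2$ for all $p\in\Ps$. Write $x=o+\rho\zeta$ and replace $\bar\zeta$ by an independent variable $\eta$. Then $d_p^2$ becomes $(\rho\zeta+o-p)(\rho\eta+\bar o-\bar p)$, which is bounded by $(5N/2)^2$ on the bidisc $|\zeta|,|\eta|\le2$. For $b\in B$ the function $d_b$ becomes
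$$
  |b-o|\left(1-\frac{\rho\zeta}{b-o}\right)^{1/2}\left(1-\frac{\rho\eta}{\bar b-\bar o}\right)^{1/2},
$$
with principal square roots. This is holomorphic near the bidisc and bounded there by $5N/2$. So every monomial $g$ is holomorphic near the bidisc and bounded there by $(25N^2/2)^t(5N/2)^t\le N^{5t}$. By Cauchy's estimate, its Taylor coefficient at $\zeta^\mu\eta^\nu$ has modulus at most $N^{5t}2^{-\mu-\nu}$.

Put $m=\lceil100th\rceil$ and let $g^*$ be the sum of the Taylor terms of total degree less than $m$. On $A$ we have $|\zeta|\le1$, and therefore
$$
  |g^*|\le4N^{5t},\qquad|g-g^*|\le4N^{5t}\varepsilon,\qquad\text{where }\varepsilon=(m+2)2^{-m-1}.
$$
The polynomials of degree less than $m$ restrict to a space of dimension at most $\sigma$ on $A$, where $\sigma=m^2$ in general and $\sigma=2m$ if $A$ lies on a line or circle.

Let $s=2\sigma$. Take any $s$ points $a_i\in A$ and any $s$ monomials $g_j$, and consider $\Delta=\det\big(g_j(a_i)\big)$. Writing each column as $g_j^*+(g_j-g_j^*)$ expresses $\Delta$ as a sum of $2^s$ determinants. Those with more than $\sigma$ columns of the first kind vanish. Each of the others has modulus at most $s!\,(4N^{5t})^s\varepsilon^{s/2}$. Hence the integer $\Delta\prod_in_{a_i}$ has modulus at most $\big(8sN^{12t}\sqrt\varepsilon\big)^s$. Since $s\le4m^2$, $N^{12t}\le\exp(0.12m)$ and $m\ge277$, we have
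$$
  8sN^{12t}\sqrt\varepsilon\le32m^2\sqrt{m+2}\,\exp(-0.22m)<1.
$$
So $\Delta=0$, and the dimension in question is less than $s$. Both claims follow from $m\le101th$.
\end{proof}

\section{Square roots on plane curves}

To make use of Lemma~\ref{lem_dimension} we need to know that along a curve the distance functions are usually independent. We embed the plane into $\CC^2$, with coordinates $z$ and $w$, by $x\mapsto(x,\bar x)$, and we call the image points \emph{real}. Lines and circles are identified with their Zariski closures. For a real point $b$ put
$$
  q_b=(z-b)(w-\bar b),
$$
so that $q_b=d_b^2$ on the plane. Let $\Gamma\subset\CC^2$ be an irreducible curve with at least three real points. A line on which $z$ or $w$ is constant has only one real point. So $z$ and $w$ are non-constant on $\Gamma$, and every $q_b$ is a non-zero element of the function field $\CC(\Gamma)$.

\begin{definition}
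  A real point $b$ \textbf{depends on} the real points $b_1,\dots,b_\kappa$ \textbf{along} $\Gamma$ if $q_b$ is the product of some of the $q_{b_i}$ and a square in $\CC(\Gamma)$.
\end{definition}

\noindent
The next lemma is a quantitative form of the ramification arguments in \cite{SdZ} and \cite{GIP}.

\begin{lemma}\label{lem_depend}
  Let $\Gamma$ be as above, of degree $e$, and let $b_1,\dots,b_\kappa$ be real points, $\kappa\ge0$.
  \begin{itemize}
    \item[(a)] If $\Gamma$ is a line or circle, then at most $4\kappa+1$ real points outside $\Gamma$ depend on $b_1,\dots,b_\kappa$ along $\Gamma$.
    \item[(b)] Otherwise at most $32e+16\kappa+24$ real points depend on $b_1,\dots,b_\kappa$ along $\Gamma$.
  \end{itemize}
\end{lemma}

\begin{proof}
Let $D$ and $D'$ be the degrees of the functions $z$ and $w$ on the smooth projective model of $\Gamma$. Both are at most $e$, and by symmetry we may assume $D\ge D'$. Let $n(b)$ be the number of places with $z=b$ at which $q_b$ has odd order. If $b$ is dependent, then each of these places is a zero or pole of some $q_{b_i}$, and there are at most $4\kappa D$ such zeros and poles. Different points $b$ give different places, so
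\begin{equation}\label{eq_places}
  \sum_{b\text{ dependent}}n(b)\le4\kappa D.
\end{equation}

Lines and circles have $D=D'=1$. Conversely, if $D=1$, then $\Gamma$ has bidegree $(1,1)$ in $\mathbb{P}^1\times\mathbb{P}^1$. Two distinct irreducible curves of this bidegree have at most two common points, so $\Gamma$ is the line or circle through three of its real points. In this case let $b\notin\Gamma$. At the place with $z=b$ we have $w\ne\bar b$, and for all but at most one $b$ also $w\ne\infty$. Then $n(b)=1$, and (a) follows from (\ref{eq_places}).

Now let $D\ge2$. The closure of $\Gamma$ in $\mathbb{P}^1\times\mathbb{P}^1$ has arithmetic genus $(D-1)(D'-1)\le(D-1)^2$. Consider the places with $z=b$. Let $r(b)$ be the sum, over these places, of the ramification index of $z$ minus one. Let $\pi(b)$ be the number of them with $w=\infty$, and $\mu(b)$ the number with $w=\bar b$. At least $D-2r(b)$ of the places are unramified. At an unramified place with $w\notin\{\bar b,\infty\}$ the function $q_b$ has a simple zero. Hence
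$$
  n(b)\ge D-2r(b)-\pi(b)-\mu(b).
$$
The Riemann--Hurwitz formula gives $\sum_br(b)\le2D^2$, and clearly $\sum_b\pi(b)\le D$. Since $\mu(b)$ is at most the multiplicity of $\Gamma$ at $b$, the genus formula gives $\sum_b\binom{\mu(b)}2\le D^2$. So there are at most $32D$ points with $r(b)>D/16$ and at most $8$ with $\pi(b)>D/8$. There are at most $16$ with $\mu(b)>D/2$, because such a point has $\mu(b)\ge2$ and hence $\binom{\mu(b)}2\ge\mu(b)^2/4>D^2/16$. All other points satisfy $n(b)\ge D/4$, and by (\ref{eq_places}) at most $16\kappa$ of them are dependent.
\end{proof}

\noindent
Given distinct real points $b_1,\dots,b_j$, let $X_j\subset\CC^{j+2}$ be the variety with coordinate ring
$$
  R_j=\CC[z,w,y_1,\dots,y_j]\big/\big(y_1^2-q_{b_1},\dots,y_j^2-q_{b_j}\big).
$$
This ring is a free $\CC[z,w]$-module on the products $y_I=\prod_{i\in I}y_i$. The $q_{b_i}$ are squarefree and pairwise coprime, so $R_j$ is a domain and $X_j$ is an irreducible surface. We identify a real point $a$ with its lift
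$$
  \big(a,\bar a,|a-b_1|,\dots,|a-b_j|\big)\in X_j.
$$
Let $V_j(t)$ be the space of all $\sum_If_Iy_I\in R_j$ with $f_I\in\CC[z,w]$ of degree at most $t$. It has dimension $2^j\binom{t+2}2$, and on real points it yields the functions in $V(\{b_1,\dots,b_j\},t)$. It contains all elements of $R_j$ given by polynomials of degree at most $t$, and its own elements have degree at most $t+j$.

Homogenizing the equations with a variable $x_0$ gives a graded domain $\tilde R_j$, the coordinate ring of the projective closure of $X_j$. It is free over $\CC[x_0,z,w]$ on the $y_I$. Hence it is Cohen--Macaulay, with Hilbert series $(1+T)^j/(1-T)^3$. The coordinates $x_0,z,w$ have no common zero on the closure. So for $i\le j$ the projection $X_j\to X_i$ extends to a finite morphism of the closures, which pulls back hyperplane sections to hyperplane sections.

Let $C\subset X_i$ be an irreducible curve such that $q_{b_{i+1}},\dots,q_{b_j}$ are independent modulo squares in $\CC(C)$. The coordinate ring of its preimage $C_j\subset X_j$ is free over that of $C$, so it embeds into the field $\CC(C)(y_{i+1},\dots,y_j)$, which has degree $2^{j-i}$ over $\CC(C)$. Therefore
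\begin{equation}\label{eq_lift}
  C_j\text{ is an irreducible curve and }\deg C_j=2^{j-i}\deg C.
\end{equation}

We also need a lower bound for the number of independent polynomials on a curve in $X_j$. Bounds of this kind are known in much greater generality \cite{CP}. The case needed here has a short proof.

\begin{lemma}\label{lem_hilbert}
  Let $F\in R_j$ be non-zero of degree at most $f$, where $f\ge1$, and let $Y$ be a union of irreducible components of the curve $F=0$ in $X_j$. Then $\deg Y\le2^jf$. For $t\ge j+f-1$ the polynomials of degree at most $t$ restrict to a space of dimension at least $(t-j-f+2)\deg Y$ on $Y$.
\end{lemma}

\begin{proof}
Homogenize $F$ to a form $\tilde F\in\tilde R_j$ of degree $f$, and let $\ell$ be a general linear form. Then $\tilde F,\ell$ is a regular sequence. So $\tilde R_j/(\tilde F,\ell)$ is a Cohen--Macaulay ring of dimension one with Hilbert series
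$$
  \frac{(1+T)^j(1+T+\dots+T^{f-1})}{1-T}.
$$
It is the homogeneous coordinate ring of a finite scheme $Z$ of length $2^jf$, and its Hilbert function equals this length in all degrees $m\ge j+f-1$. Forms of such a degree therefore take arbitrary prescribed values at the points of $Z$.

The hyperplane $\ell=0$ meets the projective closure of $Y$ in $\deg Y$ distinct points, all of which belong to $Z$. This proves the first claim. Let $H$ be the Hilbert function of the closure of $Y$. Multiplication by $\ell$ is injective on its coordinate ring, and in degree $m\ge j+f-1$ the cokernel maps onto the functions on these $\deg Y$ points. Hence $H(m)-H(m-1)\ge\deg Y$ for such $m$. Summing over $j+f-1\le m\le t$ gives the second claim, since no component of $Y$ lies at infinity.
\end{proof}

\section{Integral point sets in general position}

We begin with lines and circles. Here there is just one curve to lift.

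\begin{theorem}\label{thm_circle}
  There is an absolute constant $c_1$ with the following property. If $\Ps$ has height at most $N$ and a line or circle $\Gamma$ misses at least $c_1\log\log N$ points of $\Ps$, then $\Gamma$ contains at most $c_1\log N\log\log N$ points of $\Ps$.
\end{theorem}

\begin{proof}
Put $h=\log N^3$ and let $r$ be the least integer with $2^r\ge Kh$. Then $r=O(\log\log N)$. Apply Lemma~\ref{lem_separate} to $A_0=\Ps\cap\Gamma$ and $B_0=\Ps\setminus\Gamma$, and replace $A$, $B$, $\Gamma$ by their images under $\varphi$. Now $A$ lies on the line or circle $\Gamma$, the set $B$ is disjoint from $\Gamma$, and $|B|\ge4r$ if $c_1$ is large enough. It suffices to show that $|A|=O(rh)$. We may assume $|A|\ge3$, so that $A\cup B$ is not collinear.

By Lemma~\ref{lem_depend}(a) we can choose $b_1,\dots,b_r\in B$ such that none of them depends on its predecessors along $\Gamma$. By (\ref{eq_lift}) the preimage $\Gamma_r\subset X_r$ is irreducible of degree at most $2^{r+1}$. On it the $y_I$ are linearly independent over $\CC(\Gamma)$. So the restriction of $V_r(r)$ to $\Gamma_r$ has dimension at least $2^r(r+1)>Krh$. By Lemma~\ref{lem_dimension} its restriction to $A$ has dimension at most $Krh$. Hence some element of $V_r(r)$ vanishes on $A$ but not on $\Gamma_r$. Its degree is at most $2r$, and B\'ezout's theorem gives $|A|\le2r\cdot2^{r+1}\le8Krh$.
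\end{proof}

\noindent
In general we first have to find a curve through the points, and it may have many components of very different degrees. The following proposition treats them all at once.

\begin{proposition}\label{prop_main}
  Let $A$ be separated from $B$, and let $A\cup B$ have height at most $N$. Put $h=\log N$ and let $k$ be the least integer with $2^{k-1}\ge Kh^2$. Suppose that no line or circle contains more than $M$ points of $B$, and that $|B|\ge500k(k2^k+M)$. Then $|A|\le1400k^22^k$.
\end{proposition}

\begin{proof}
Note that $k\ge19$ and that $B$ is not collinear.

\medskip\noindent
\emph{Step 1: a curve through $A$.} Choose distinct points $b_1,\dots,b_k\in B$. The space $V_k(k)$ has dimension larger than $2^{k-1}k^2\ge Kk^2h^2$. By Lemma~\ref{lem_dimension} it contains an element $F\ne0$ which vanishes on $A$. This element has degree at most $2k$. By Lemma~\ref{lem_hilbert} the irreducible components $C$ of the curve $F=0$ in $X_k$ satisfy
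$$
  \sum_C\deg C\le2^{k+1}k.
$$
Assign each point of $A$ to one component containing it, and let $A(C)$ be the set of points assigned to $C$. Call $C$ \emph{rich} if $|A(C)|>18k\deg C$. The components which are not rich receive at most $36k^22^k$ points in total.

\medskip\noindent
\emph{Step 2: further fixed points.} Choose $b_{k+1},\dots,b_{3k}$ one after another, each uniformly at random among the points of $B$ not used so far. Let $C$ be rich. Its image $\Gamma$ in $\CC^2$ is an irreducible curve of degree at most $2^{k+1}k$ with at least three real points. Call $C$ \emph{good} if no $b_j$ with $k<j\le3k$ depends on $b_1,\dots,b_{j-1}$ along $\Gamma$. By Lemma~\ref{lem_depend} each $b_j$ has to avoid at most
$$
  64k2^k+48k+24+M\le100k2^k+M
$$
points of $B$. So $C$ fails to be good with probability at most
$$
  \frac{2k(100k2^k+M)}{|B|-3k}\le\frac12.
$$
Hence we can fix $b_{k+1},\dots,b_{3k}$ such that the good components receive at least half of all points assigned to rich components.

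Let $C$ be good. The field $\CC(C)$ is generated over $\CC(\Gamma)$ by square roots of $q_{b_1},\dots,q_{b_k}$. By Kummer theory, a non-zero element of $\CC(\Gamma)$ which becomes a square in $\CC(C)$ is the product of some of these functions and a square in $\CC(\Gamma)$. So $q_{b_{k+1}},\dots,q_{b_{3k}}$ are independent modulo squares in $\CC(C)$. By (\ref{eq_lift}), for $k\le j\le3k$ the preimage $C_j\subset X_j$ is an irreducible curve of degree $2^{j-k}\deg C$, and it contains $A(C)$. Let $\lambda(C)$ be the largest $j\le3k$ with
$$
  |A(C)|>9k\deg C_j.
$$
Since $C$ is rich, $\lambda(C)\ge k+1$.

\medskip\noindent
\emph{Step 3: growth of the dimension.} Let $W_j$ be the restriction of $V_j(6k)$ to $A$, so that $W_{j-1}\subseteq W_j$. For $k<j\le3k$ let $Y_j\subset X_{j-1}$ be the union of the curves $C_{j-1}$ over all good $C$ with $\lambda(C)\ge j$. We claim that
\begin{equation}\label{eq_growth}
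  \dim W_j-\dim W_{j-1}\ge k\deg Y_j.
\end{equation}
Consider the linear map which sends an element $g\in R_{j-1}$ of degree at most $6k$ to the class of $y_jg$ in $W_j/W_{j-1}$. If $g$ lies in its kernel, then $y_jg-g'$ vanishes on $A$ for some $g'\in V_{j-1}(6k)$. This difference has degree at most $9k$. For a good $C$ with $\lambda(C)\ge j$ it has more than $9k\deg C_j$ zeros on $C_j$, so it vanishes on $C_j$ by B\'ezout's theorem. As $1$ and $y_j$ are linearly independent over $\CC(C_{j-1})$, the element $g$ vanishes on $C_{j-1}$. Thus every $g$ in the kernel vanishes on $Y_j$.

It follows that the rank of our map is at least the dimension of the space of polynomials of degree at most $6k$ restricted to $Y_j$. Now $Y_j$ is a union of components of the curve $F=0$ in $X_{j-1}$. By Lemma~\ref{lem_hilbert} this dimension is at least
$$
  \big(6k-(j-1)-2k+2\big)\deg Y_j\ge k\deg Y_j,
$$
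which proves (\ref{eq_growth}).

\medskip\noindent
\emph{Step 4: counting.} Lemma~\ref{lem_dimension} gives $\dim W_{3k}\le36Kk^2h^2\le18k^22^k$. Summing (\ref{eq_growth}) over $j$ we obtain $\sum_j\deg Y_j\le18k2^k$. A good component $C$ contributes $\frac12\deg C_{\lambda(C)}$ to the degree of $Y_{\lambda(C)}$. Therefore
$$
  \sum_{C\text{ good}}\deg C_{\lambda(C)}\le36k2^k.
$$
In particular $\lambda(C)<3k$ for every good $C$, because $\deg C_{3k}\ge2^{2k}>36k2^k$. The maximality of $\lambda(C)$ now yields $|A(C)|\le18k\deg C_{\lambda(C)}$. So the good components receive at most $648k^22^k$ points, and altogether
$$
  |A|\le(36+2\cdot648)\,k^22^k\le1400k^22^k.\qedhere
$$
\end{proof}

\noindent
Combining the last two results we obtain the structure theorem.

\begin{theorem}\label{thm_structure}
  There is an absolute constant $c_2$ with the following property. Let $\Ps$ be a plane point set of height at most $N$, for instance an integral point set of diameter at most $N$. Then
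  $$
    |\Ps|\le c_2(\log N\log\log N)^2,
  $$
  or some line or circle contains all but at most $c_2\log\log N$ points of $\Ps$.
\end{theorem}

\begin{proof}
Let $c_2\ge c_1$ be large and suppose that both alternatives fail. By Theorem~\ref{thm_circle} no line or circle contains more than $M=c_1\log N\log\log N$ points of $\Ps$. Split $\Ps$ into two parts $A_0$ and $B_0$ whose sizes differ by at most one, and apply Lemma~\ref{lem_separate}. Inversions preserve the family of lines and circles. So we obtain a set $A$ separated from a set $B$, with union of height at most $N^3$, such that no line or circle contains more than $M$ points of $B$. Both sets have at least $|\Ps|/10^4$ points.

Apply Proposition~\ref{prop_main} with $N^3$ in place of $N$. Then $k=O(\log\log N)$ and $2^k=O\big((\log N)^2\big)$, so $k^22^k$ and $kM$ are both $O\big((\log N\log\log N)^2\big)$. If $c_2$ is large enough, $B$ satisfies the hypothesis of the proposition while $A$ violates its conclusion. This is a contradiction.
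\end{proof}

\noindent
In general position the second alternative leaves room for only $3+c_2\log\log N$ points. So a set of $n$ points in general position of height at most $N$ satisfies $\sqrt n=O(\log N\log\log N)$. If $\log N\le n$, this gives $\sqrt n=O(\log N\log n)$, and if $\log N>n$ the same bound is trivial. Since $\dot d(2,n)\ge8$ for $n\ge4$, the convention $N\ge16$ only affects the constant, and we have proved:

\begin{theorem}\label{thm_diameter}
  An integral point set in general position with diameter at most $N$ has $O\big((\log N\log\log N)^2\big)$ points. There is an absolute constant $c>0$ such that
  $$
    \dot d(2,n)\ge\exp\left(\frac{c\sqrt n}{\log n}\right)\qquad\text{for all }n\ge4.
  $$
\end{theorem}

\noindent
The bound is not confined to the largest distance. Solymosi \cite[Section 4]{So26} has shown that if an integral point set contains two pairs of points at distance at most $L$, and these pairs do not lie on a common line, then its diameter is $O(L^{48})$. In general position two different pairs never lie on a common line. Together with Theorem~\ref{thm_diameter} this gives:

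\begin{corollary}\label{cor_pairs}
  There is an absolute constant $c'>0$ such that for large $n$, in an integral set of $n$ points in general position, at most one pair of points has distance less than $\exp(c'\sqrt n/\log n)$.
\end{corollary}

\section{Open problems}

Our bound leaves the question of Kreisel and Kurz about eight points untouched, and it is far from the uniform bound predicted by Lang's conjecture. Some more modest questions suggest themselves. The factor $(\log\log N)^2$ in Theorem~\ref{thm_structure} arises because we multiply about $\log\log N$ distances, and it would be good to remove it. We also do not know whether the exceptional pair in Corollary~\ref{cor_pairs} can occur; compare the conjecture on the smallest distance in \cite{So26}.

The exponent $2$ of $\log N$ is the dimension of the plane. It enters through the number of Taylor coefficients in Lemma~\ref{lem_dimension}, and on lines and circles, where there are fewer of them, Theorem~\ref{thm_circle} has exponent $1$. For sets with fewer than $(\log N)^2$ points the general bound of Lemma~\ref{lem_dimension} says nothing, so a smaller exponent seems to require a new idea. We ask:
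\begin{center}
  Is there a constant $\beta>1$ such that $\dot d(2,n)\ge\beta^n$ for all large $n$?
\end{center}

\end{document}
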